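\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,stmaryrd,cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{formula}{}[section]
\newtheorem{definition}[formula]{Definition}
\newtheorem{remark}[formula]{Remark}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\spac}{\F_q^{\mathbf{n}\times\mathbf{m}}}
\newcommand{\db}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\WL}{\mathsf{WL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bil}{Bil}

\begin{document}

\title[Coherent closures of Cartesian products]{A short proof of a spectral criterion\\ for coherent closures of Cartesian products}
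\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Abiad, Gavrilyuk, Khramova and Ponomarenko on the coherent closure of a Cartesian product of two graphs with distinct eigenvalue sums. The theorem needs a restriction when a factor is disconnected, and we find the exact one. The same method answers their question on sum-rank metric graphs.
\end{abstract}

\maketitle

\section{Introduction}

The sum-rank metric measures a tuple of matrices over a finite field by adding up the ranks of its blocks. Upper bounds on the size of codes in this metric have been obtained by classical coding arguments~\cite{BGR}, from graph eigenvalues~\cite{AKR}, and by linear~\cite{AGKP} and semidefinite~\cite{AKPZ} programming.

The linear programming (LP) bound of Abiad, Gavrilyuk, Khramova and Ponomarenko~\cite{AGKP} comes from applying Delsarte's method~\cite{D73} to a direct product of bilinear forms schemes. To decide whether a smaller scheme would do, one has to know when the coherent closure of a Cartesian product of graphs is the direct product of the closures of the factors. The main theorem of~\cite{AGKP} on this question, Theorem~3.7, asserts that this is so for two factors whenever all sums of an eigenvalue of the first and an eigenvalue of the second are distinct.\footnote{Our numbering of, and comments on, the statements of~\cite{AGKP} refer to the arXiv version of June 2024.} Its proof passes to a quotient of $\R[x,y]$, finds the dimension of a subalgebra by means of an evaluation map and a Vandermonde matrix, and changes basis to recover the adjacency matrices of the factors.

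Several related arguments are known. Under the same spectral condition, Banica and Bichon~\cite[Theorem~4.1]{BB} used the spectral projections of a product of connected regular graphs to decompose its quantum automorphism group. For abelian Cayley graphs, the effect of the condition on the polynomials in the adjacency matrix is recorded in~\cite[Proposition~10.2]{BMB}. Closest to our work is that of Cai, Guo, Gavrilyuk and Ponomarenko~\cite[Lemma~5.1]{CGGP}, who showed that the closure of a product of connected graphs decomposes precisely when it contains, for each $i$, the relation of agreeing outside the $i$-th coordinate.

In this paper, we observe that each of these relations is the support of a single polynomial in the adjacency matrix of the product. Together with a four-sentence proof of the lemma of~\cite{CGGP}, valid for all graphs, this gives the theorem for connected factors. No quotient ring, dimension count or structure theory of coherent configurations is needed. The theorem is stated in~\cite{AGKP} for arbitrary graphs, and in that generality it is false. We prove it in every case in which it is true, and show that it fails in all the others. We also answer \cite[Problem~3.6]{AGKP}, which is reported as unresolved in~\cite{CGGP}.

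The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation. The short proof is in Section~\ref{ssec:conn}, while Sections~\ref{ssec:disc} and~\ref{ssec:srk} deal with disconnected factors and with sum-rank metric graphs. Section~\ref{sec:LP}, which is independent of Section~\ref{sec:main}, derives the LP bound itself from one sum of squares.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $[n]=\{1,\dots,n\}$ and $\db{n}=\{0,\dots,n\}$. Graphs are finite, simple and undirected. The identity and all-ones matrices of any order are denoted by $I$ and $J$, and the Kronecker and Schur (entrywise) products by $\otimes$ and $\circ$. The \textbf{support} of a matrix is obtained by replacing each of its non-zero entries with~$1$.

For $i\in[t]$, let $\Gamma_i$ be a graph with vertex set $\Omega_i$, adjacency matrix $A_i$, and set of distinct eigenvalues $\Theta_i$. For $M\in\R^{\Omega_i\times\Omega_i}$, put
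\[
M^{(i)}=I\otimes\cdots\otimes M\otimes\cdots\otimes I,
\]
with $M$ in position $i$. The \textbf{Cartesian product} $\Gamma=\Gamma_1\Box\cdots\Box\Gamma_t$ is the graph on $\Omega_1\times\cdots\times\Omega_t$ with adjacency matrix
\[
A=A_1^{(1)}+\cdots+A_t^{(t)}.
\]

\subsection{Sum-rank metric graphs}
Fix a prime power $q$ and integers $1\le n_i\le m_i$, $i\in[t]$, and let $\spac=\F_q^{n_1\times m_1}\times\cdots\times\F_q^{n_t\times m_t}$. An element $X=(X_1,\dots,X_t)$ has \textbf{rank list} $\mathbf{r}(X)=(\rk X_1,\dots,\rk X_t)$ and \textbf{sum-rank} $\srk(X)=\sum_i\rk X_i$. In the \textbf{sum-rank metric graph} on $\spac$, the vertices $X$ and $Y$ are adjacent when $\srk(X-Y)=1$. For $t=1$ this is the \textbf{bilinear forms graph} $\Bil_q(n_1,m_1)$, which is connected because every matrix is a sum of matrices of rank one. In general it is the Cartesian product of the graphs $\Bil_q(n_i,m_i)$, directly from the definitions.

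\subsection{Coherent algebras}

\begin{definition}
We call a subspace of $\R^{\Omega\times\Omega}$ a \emph{\textbf{precoherent algebra}} if it contains $I$ and is closed under the matrix product, the Schur product and transposition. It is a \emph{\textbf{coherent algebra}} if it also contains $J$. The \emph{\textbf{coherent closure}} $\WL(\Gamma)$ of a graph $\Gamma$ is the smallest coherent algebra containing its adjacency matrix.
\end{definition}

As usual, we identify a coherent configuration with the coherent algebra spanned by the adjacency matrices of its relations~\cite[Section~2.3]{CP}. The \textbf{direct product} of coherent algebras is then the span of the Kronecker products of their elements. It is coherent, since the three operations act factor by factor.

The following is the Schur--Wielandt principle.

\begin{lemma}\label{l:SW}
Let $M$ belong to a precoherent algebra $\cB$, and let $c\ne0$. Then $\cB$ contains the $(0,1)$-matrix marking the entries of $M$ equal to $c$. In particular, $\cB$ contains the support of $M$, and $\cB$ is spanned by $(0,1)$-matrices.
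\end{lemma}

\begin{proof}
Take a polynomial that equals $1$ at $c$ and vanishes at $0$ and at the other entries of $M$. Applying it entrywise to $M$ gives the required matrix as a linear combination of $M$, $M\circ M$, $M\circ M\circ M,\dots$.
\end{proof}

\section{The coherent closure of a Cartesian product}\label{sec:main}

Throughout this section $\Gamma=\Gamma_1\Box\cdots\Box\Gamma_t$, and the equality in question is
\begin{equation}\label{eq:main}
\WL(\Gamma)=\WL(\Gamma_1)\otimes\cdots\otimes\WL(\Gamma_t).
\end{equation}

\subsection{The short proof}\label{ssec:conn}
For $i\in[t]$, put
\[
\cB_i=\{M\in\R^{\Omega_i\times\Omega_i}\colon M^{(i)}\in\WL(\Gamma)\}.
\]
This is a precoherent algebra, because the linear map $M\mapsto M^{(i)}$ respects $I$, both products and transposition.

\begin{lemma}[cf.\ {\cite[Lemma~5.1]{CGGP}}]\label{l:J}
Eq.~\eqref{eq:main} holds if and only if $J^{(i)}\in\WL(\Gamma)$ for all $i\in[t]$.
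\end{lemma}

\begin{proof}
The right-hand side of Eq.~\eqref{eq:main} is a coherent algebra containing $A$ and every $J^{(i)}$, which gives the inclusion $\subseteq$ and the necessity. Conversely, if $J^{(i)}\in\WL(\Gamma)$, then also $A_i^{(i)}=A\circ J^{(i)}\in\WL(\Gamma)$. Thus $\cB_i$ is a coherent algebra containing $A_i$, and so it contains $\WL(\Gamma_i)$. If this holds for all $i$, then $M_1\otimes\cdots\otimes M_t=M_1^{(1)}\cdots M_t^{(t)}\in\WL(\Gamma)$ for all $M_i\in\WL(\Gamma_i)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma_1$ and $\Gamma_2$ be connected graphs such that the sums $\theta_1+\theta_2$, $(\theta_1,\theta_2)\in\Theta_1\times\Theta_2$, are pairwise distinct. Then
\[
\WL(\Gamma_1\Box\Gamma_2)=\WL(\Gamma_1)\otimes\WL(\Gamma_2).
\]
\end{theorem}

\begin{proof}
Let $N=|\Omega_1|$. Since the sums are distinct, some polynomial $f$ satisfies $f(\theta_1+\theta_2)=(1+\theta_1)^N$ on $\Theta_1\times\Theta_2$. Then
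\[
f(A)=(I+A_1)^N\otimes I,
\]
as both sides multiply $u_1\otimes u_2$ by $(1+\theta_1)^N$ whenever $A_iu_i=\theta_iu_i$, and such vectors span the space. Since $\Gamma_1$ is connected, all entries of $(I+A_1)^N$ are positive. Hence $J\otimes I$ is the support of $f(A)$, and it lies in $\WL(\Gamma)$ by Lemma~\ref{l:SW}. By symmetry so does $I\otimes J$, and Lemma~\ref{l:J} applies.
\end{proof}

\begin{remark}\label{rem:Perron}
The same proof works under a weaker hypothesis. Let $\rho_i=\max\Theta_i$, and assume only that no pair $(\theta_1,\theta_2)$ with $\theta_1=\rho_1$ or $\theta_2=\rho_2$ has the same sum as another pair. Choose $f$ equal to $1$ on $\rho_1+\Theta_2$ and to $0$ on the remaining sums. Then $f(A)=uu^\top\otimes I$, where $u$ is the positive unit vector spanning the $\rho_1$-eigenspace of $A_1$ (Perron--Frobenius), and the support is again $J\otimes I$. For regular graphs, this is the projection used in~\cite{BB}.

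For example, the Petersen graph and $K_{3,3,3}$ have eigenvalues $3,1,-2$ and $6,0,-3$. The only coincidence is $1+(-3)=(-2)+0$, so Eq.~\eqref{eq:main} holds. Here $A_1\otimes I$ is not a polynomial in $A$, so the argument of~\cite{AGKP} is not available.
\end{remark}

\subsection{Disconnected factors}\label{ssec:disc}
Connectedness cannot simply be dropped from Theorem~\ref{thm:main}. Let $\Gamma_1$ consist of two isolated vertices and let $\Gamma_2=K_2$. The two sums $0+1$ and $0-1$ are distinct. However, $A^2=I$ and $AJ=J$, so $\WL(\Gamma)$ is spanned by $I,A,J$, whereas $\WL(\Gamma_1)\otimes\WL(\Gamma_2)$ has dimension~$4$. The step of~\cite{AGKP} that fails is the passage from $A_1\otimes I$ to $\WL(\Gamma_1)\otimes I$, which requires $J\otimes I$.

We now find the exact range of validity. The diagonal $(0,1)$-matrices of minimal non-zero support in a coherent algebra partition $\Omega$ into \textbf{fibers}, and the diagonal of each matrix of the algebra is constant on each fiber. The algebra is \textbf{discrete} if it equals $\R^{\Omega\times\Omega}$. Let $E_x$ be the diagonal matrix unit at $x\in\Omega$. Since the matrices $E_xJE_y$ span $\R^{\Omega\times\Omega}$, a coherent algebra that is not discrete has a fiber with at least two points.

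\begin{lemma}\label{l:plus}
Let $\cB$ be a precoherent algebra and $\cD$ its set of diagonal matrices. Then
\[
\cB^+=\cB+\operatorname{span}\{DJD'\colon D,D'\in\cD\}
\]
is a coherent algebra, and every diagonal matrix of $\cB^+$ lies in $\cB$.
\end{lemma}

\begin{proof}
The space $\cB^+$ contains $I$ and $J$ and is closed under transposition. The identity $M\circ(DJD')=DMD'$, valid for any $M$, shows that $\cB^+$ is closed under the Schur product and that $I\circ\cB^+\subseteq\cB$. The latter gives the second claim. A $(0,1)$-matrix $M$ satisfies $MJ=(I\circ(MM^\top))J$, so $\cB J\subseteq\cD J$ by Lemma~\ref{l:SW}, and $J\cB\subseteq J\cD$ by transposition. Together with $JDJ=\tr(D)J$, this gives closure under the matrix product.
\end{proof}

\begin{theorem}\label{thm:all}
Let $\Gamma_1$ and $\Gamma_2$ be arbitrary graphs such that the sums $\theta_1+\theta_2$, $(\theta_1,\theta_2)\in\Theta_1\times\Theta_2$, are pairwise distinct. Then Eq.~\eqref{eq:main} holds if and only if, for each $i\in\{1,2\}$, the graph $\Gamma_i$ is connected or $\WL(\Gamma_{3-i})$ is discrete.
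\end{theorem}

\begin{proof}
By Lemma~\ref{l:J} and symmetry, it suffices to show that $J\otimes I\in\WL(\Gamma)$ if and only if $\Gamma_1$ is connected or $\WL(\Gamma_2)$ is discrete. The case of connected $\Gamma_1$ was done in the proof of Theorem~\ref{thm:main}.

Suppose that $\WL(\Gamma_2)$ is discrete. A polynomial with $f(\theta_1+\theta_2)=\theta_2$ on $\Theta_1\times\Theta_2$ gives $f(A)=I\otimes A_2$, so $A_2\in\cB_2$. By Lemma~\ref{l:plus}, $\cB_2^+\supseteq\WL(\Gamma_2)$, and hence $E_x\in\cB_2$ for all $x\in\Omega_2$. Therefore
\[
J\otimes I=\sum_{x\in\Omega_2}(I\otimes E_x)(J\otimes J)(I\otimes E_x)\in\WL(\Gamma).
\]

In the remaining case, choose $a,b$ in different components of $\Gamma_1$ and $x\ne y$ in one fiber of $\WL(\Gamma_2)$. Let $\cB$ consist of the matrices in $\WL(\Gamma_1)\otimes\WL(\Gamma_2)$ that are block diagonal with respect to the sets $C\times\Omega_2$, where $C$ runs over the components of $\Gamma_1$. This is a precoherent algebra containing $A$, so $\WL(\Gamma)\subseteq\cB^+$. Consider the positions
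\[
\bigl((a,x),(b,x)\bigr)\quad\text{and}\quad\bigl((a,x),(b,y)\bigr).
\]
A matrix of $\cB$ vanishes at both. A matrix $DJD'$ as in Lemma~\ref{l:plus} has the same entry at both, because $D'$ has equal diagonal entries at $(b,x)$ and $(b,y)$. But the entries of $J\otimes I$ there are $1$ and $0$, so $J\otimes I\notin\cB^+$.
\end{proof}

\subsection{Sum-rank metric graphs}\label{ssec:srk}
It is asked in~\cite[Problem~3.6]{AGKP} whether Eq.~\eqref{eq:main} holds for bilinear forms graphs over $\F_q$ whose schemes are pairwise not algebraically isomorphic. The eigenvalue sums of such graphs need not be distinct. We separate the factors by counting triangles instead, as is done for two complete graphs in~\cite[Section~5]{CGGP}.

\begin{theorem}\label{thm:srk}
Let $\Gamma_i=\Bil_q(n_i,m_i)$ with $n_i\le m_i$, $i\in[t]$. If the pairs $(n_i,m_i)$ are distinct, then Eq.~\eqref{eq:main} holds.
\end{theorem}

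\begin{proof}
Take two adjacent vertices of $\Gamma$ that differ in block $i$. Any common neighbor agrees with them outside this block, so after a translation we may count the common neighbors of $0$ and $uv^\top\neq0$ in $\Gamma_i$. The matrix $xy^\top-uv^\top$ has rank two exactly when both $x,u$ and $y,v$ are linearly independent. Hence the common neighbors are the matrices of the form $uy^\top$ or $xv^\top$ other than $0$ and $uv^\top$. These two forms describe subspaces of dimensions $m_i$ and $n_i$ meeting in a line, so the count is $q^{n_i}+q^{m_i}-q-2$.

Thus $A+A\circ A^2$ has the entry $q^{n_i}+q^{m_i}-q-1>0$ on the edges in block $i$, and is zero off the edges. This entry determines $(n_i,m_i)$, because $q^{m_i}<q^{n_i}+q^{m_i}\le q^{m_i+1}$. By Lemma~\ref{l:SW}, $\WL(\Gamma)$ contains $A_i^{(i)}$, and hence also the support $J^{(i)}$ of $(I+A_i^{(i)})^{|\Omega_i|}$. Now apply Lemma~\ref{l:J}.
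\end{proof}

Equal pairs give isomorphic schemes, so the problem has an affirmative answer.

\section{The linear programming bound}\label{sec:LP}

The LP bound of~\cite{AGKP} can be proved without constructing any scheme. The argument below is Delsarte's character argument~\cite{D73,D78} applied to rank lists, and we claim no novelty for it. For linear codes, compare the MacWilliams identities in~\cite{BGR}.

Fix a non-trivial additive character $\chi$ of $\F_q$. Write $\langle X,Y\rangle=\tr(XY^\top)$ for matrices, and add over the blocks for tuples of matrices. For $X\in\F_q^{n\times m}$ of rank $j$, put
\begin{equation}\label{eq:Q}
Q^{n,m}_{jk}=\sum_{Y\in\F_q^{n\times m},\ \rk Y=k}\chi(\langle X,Y\rangle).
\end{equation}
The sum depends on $X$ only through $j$, since $\langle GXH,Y\rangle=\langle X,G^\top YH^\top\rangle$ for invertible $G$ and $H$. It is real, since $\rk(-Y)=\rk Y$. Let $Q=Q^{n_1,m_1}\otimes\cdots\otimes Q^{n_t,m_t}$, with rows and columns indexed by $\db{n_1}\times\cdots\times\db{n_t}$.

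\begin{theorem}[\cite{AGKP}]\label{thm:LP}
Let $\cC\subseteq\spac$ be non-empty, with $\srk(X-X')\ge d$ for all distinct $X,X'\in\cC$. Then $|\cC|$ is at most the optimum of
\begin{equation}\label{eq:LP}
\boxed{
\begin{array}{lll}
\text{maximize} & \sum_{\bfj}a_{\bfj} &\\
\text{subject to} & \mathbf{a}Q\ge\mathbf{0},\quad \mathbf{a}\ge\mathbf{0},&\\
& a_{(0,\dots,0)}=1,&\\
& a_{\bfj}=0, & 0<j_1+\cdots+j_t<d.
\end{array}}
\end{equation}
\end{theorem}

\begin{proof}
Let $a_{\bfj}=|\{(X,X')\in\cC^2\colon\mathbf{r}(X-X')=\bfj\}|/|\cC|$. These numbers add up to $|\cC|$, and only the constraint $\mathbf{a}Q\ge\mathbf{0}$ is not immediate. Multiplying Eq.~\eqref{eq:Q} over the blocks gives
\[
|\cC|\,(\mathbf{a}Q)_{\bfk}
=\sum_{X,X'\in\cC}\ \sum_{\mathbf{r}(Y)=\bfk}\chi(\langle X-X',Y\rangle)
=\sum_{\mathbf{r}(Y)=\bfk}\Bigl|\sum_{X\in\cC}\chi(\langle X,Y\rangle)\Bigr|^2\ge0.\qedhere
\]
\end{proof}

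\begin{remark}
The LP~\eqref{eq:LP} is exactly that of~\cite{AGKP}. There, the $(j,k)$-entry for an $n\times m$ block is $p_k(\theta_j)$, where $\theta_j=(q^{n+m-j}-q^n-q^m+1)/(q-1)$ and $p_k$ is the polynomial expressing the adjacency matrix $R_k$ of the relation $\rk(Y-Y')=k$ as $p_k(R_1)$. For $X$ of rank $j$, the function $Y\mapsto\chi(\langle X,Y\rangle)$ is an eigenvector of every $R_k$, with eigenvalue $Q^{n,m}_{jk}$. Hence $Q^{n,m}_{jk}=p_k(Q^{n,m}_{j1})$. Each matrix of rank one can be written as $uv^\top$ in $q-1$ ways, so
\[
(q-1)Q^{n,m}_{j1}=\sum_{u\ne0,\,v\ne0}\chi(u^\top Xv)=q^n|\ker X|-(q^n+q^m-1)=(q-1)\theta_j.
\]
\end{remark}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} applies unchanged to $t$ connected factors with distinct sums $\theta_1+\cdots+\theta_t$. For sum-rank metric codes with blocks of pairwise different sizes, Theorem~\ref{thm:srk} shows that the scheme used in~\cite{AGKP} is the smallest one in which the edge set of the graph is a union of relations. We have not addressed the more general questions of~\cite{CGGP} on products of arbitrary connected prime graphs.

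\end{document}
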